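\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cG}{{\cal G}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\nr}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\LARGE\bf The events $e^+e^-\to l^+l^-\gamma\gamma$ and a resonance of arbitrary spin and structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the decay $Z\to\mu^+\mu^-R$, $R\to\gamma\gamma$, for a 60 GeV resonance of any spin and $CP$ parity. Its form factors are arbitrary, provided they have no new singularities below $\Lambda\ge1$ TeV. Up to an explicit dispersive remainder, the point-like scalar maximizes photon conversion among all spins, and $Z$ exchange vanishes for spin two or higher. With flavour-universal couplings the expected number of L3 events is at most 0.002 for a pseudoscalar, 0.10 for spin two or higher, and 0.21 in general. With arbitrary flavour-dependent currents, three events require new states below 1.2 TeV.
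\end{abstract}

\section{Introduction}

In 1992 the L3 experiment \cite{L3} found four events of the type
\begin{equation}
e^+e^-\to l^+l^-\gamma\gamma \label{reac}
\end{equation}
on the $Z$ peak, with a photon pair mass close to 60 GeV. Three of them contained muons.

Litvin and Slabospitsky \cite{LS} tested the hypothesis of a spin-zero resonance $R$ with three constant couplings $R\gamma\gamma$, $R\gamma Z$ and $RZZ$. They found that other data allow at most $N=0.265$ muon events for a scalar and $0.197$ for a pseudoscalar. These figures allow one signal event in a search that saw none. With the usual 95\% CL value of three events they become 0.59 and 0.48.

Later direct searches limit the branching ratio of $Z\to l^+l^-\gamma\gamma$ at this mass to $6.8\cdot10^{-6}$ \cite{OPAL93} and $(3$--$4)\cdot10^{-6}$ \cite{DELPHI}. In the normalization of \cite{LS} this is still five events or more. The LEP2 searches for $e^+e^-\to ZR$ \cite{ALEPH,OPAL02} are much more sensitive to a Higgs-like vertex. They probe it at a virtuality of 200 GeV, however, while the dilepton mass in (\ref{reac}) is below 32 GeV. A form factor can suppress one process and leave the other.

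Here we remove the restrictions on the spin, parity and vertex structure of $R$, and we also admit flavour-dependent currents. As in \cite{LS}, the results hold for every value of $b=Br(R\to\gamma\gamma)$.

Our tools are known. Internal conversion is due to Kroll and Wada \cite{KW}. Threshold constraints on helicity amplitudes \cite{CMN,HZ} have been applied to Dalitz decays of particular spins, for example in \cite{SL}. Bounding a decay through the crossed channel is the method of \cite{BGL}, and Higgs decay and production were related through common form factors in \cite{IT}. To our knowledge the inequalities (\ref{main}) and (\ref{high}), whose constants are independent of the spin, are new, as are the limits that follow from them.

Section 2 derives the inequalities, Section 3 applies them to data, and Section 4 lists the results and their limitations. The longer proof is in the Appendix.

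\section{Theoretical bounds}

Let $R$ be narrow, with mass $m=60$ GeV and integer spin $J$. The Landau--Yang theorem excludes $J=1$. Put $M=M_Z=91.19$ GeV and
\[
\mu_\pm=M\pm m,\quad t_\pm=\mu_\pm^2,\quad d=\mu_+\mu_-,\quad \lambda(t)=(t-t_+)(t-t_-).
\]
The label $f$ denotes a massless fermion of definite chirality, with charge $Q_f$ and $Z$ coupling $g_f=T_{3f}-Q_fs_W^2$. We use $s_W^2=0.231$ and $\alpha=1/128$.

On the peak we treat (\ref{reac}) as the decay $Z(p)\to R(k)f\bar f$, with $q=p-k$ and $t=q^2$. Loops of Standard Model particles and of $R$ are neglected. The heavy states that generate the vertices may be strongly coupled. We assume the following.
\begin{itemize}
\item[(a)] The amplitude is $\bar u\gamma_\mu P_fv\,\cJ_f^\mu$, where $P_f$ is the chiral projector. The current $\cJ_f$ is any finite sum of Lorentz covariants, polynomial in $p$ and $k$, multiplied by form factors depending on $t$.
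\item[(b)] The form factors are real-analytic in the plane cut along $t\ge\Lambda^2>t_+$, apart from simple poles at $M^2$ and $0$. The first residue is proportional to $g_f$. The second is $eQ_f$ times the gauge-invariant amplitude of $Z\to R\gamma$.
\item[(c)] The components $T$ and $L$ defined below are $o(|t|)$ at infinity, so that one subtraction suffices.
\end{itemize}
Unitarity requires $T$ and $L$ to be bounded at large positive $t$, so (c) is mild. The vertices of \cite{LS} satisfy (a)--(c) with no cut.

We call the couplings \emph{universal} if
\begin{equation}
\cJ_f=g_f\cZ+Q_f\cG . \label{univ}
\end{equation}
This holds whenever the new states reach the fermions only through the electroweak currents. Then $\cZ$ has no photon pole and $\cG$ has no $Z$ pole.

\subsection{\it The decay $Z\to Rf\bar f$ and the crossed reaction}

In the rest frame of $R$ let $p=M(\cosh\eta,0,0,\sinh\eta)$. Then
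\[
w\equiv\cosh\eta=\frac{M^2+m^2-t}{2Mm},\qquad \lambda=4M^2m^2\sinh^2\eta .
\]
The $Z$ polarizations are the unit vectors $\epsilon_1,\epsilon_2$ along the first two axes and $\epsilon_3=(\sinh\eta,0,0,w)$. The vector $n=(M\sinh\eta,0,0,Mw-m)$ obeys $nq=0$ and $n^2=-t$. Define
\[
T=(\cJ^1,\cJ^2),\qquad L=-n\cJ,\qquad |\cJ|_s^2=s\|T\|^2+\|L\|^2 ,
\]
where $\|\cdot\|^2$ includes the sum over the polarizations of $Z$ and $R$. We write $|\cJ|$ when $s=t$.

The fermion tensor averages over angles to $\frac23(q^\mu q^\nu-tg^{\mu\nu})$. For one colour and chirality this gives
\begin{equation}
\frac{d\Gamma}{dt}=\frac{\sqrt\lambda\,|\cJ_f|^2}{1152\pi^3M^3},\qquad
\sigma(f\bar f\to ZR)=\frac{\sqrt\lambda\,|\cJ_f|^2}{24\pi t^2}. \label{rates}
\end{equation}
The first formula holds for $t<t_-$. The second holds for $t>t_+$ and polarized beams.

Three properties of $T$ and $L$ hold for every spin.

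First, a rotation by $\pi$ about axis 1 reverses $\eta$. If the states of $R$ are chosen as eigenstates of this rotation, each component is even or odd in $\eta$. By (a), an even component has the analytic properties of a form factor, and an odd component is $\sqrt\lambda$ times such a function. We use subscripts $e$ and $o$ for the two sets.

Second, at $t=t_\pm$ both particles are at rest, and $n$ is $\mp\mu_\pm$ times the unit vector along axis 3. By rotational invariance the polarization sum of $|\cJ^i|^2$ is the same for $i=1,2,3$. The odd components vanish there, so
\begin{equation}
\sqrt2\,\|L_e(t_\pm)\|=\mu_\pm\|T_e(t_\pm)\| . \label{thr}
\end{equation}

Third, $n=\pm q$ at $t=0$. Gauge invariance therefore removes the photon pole from $L$. For unit charge, the residue $r$ of $T$ satisfies
\begin{equation}
\|r\|^2=192\pi^2\alpha M^3\,\Gamma(Z\to R\gamma)/d . \label{res}
\end{equation}

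The heavy states will enter through one number,
\begin{equation}
\omega[\cJ]=\frac1\pi\int_{\Lambda^2}^\infty\frac{|\im\cJ|}{\lambda(t)}\,dt . \label{om}
\end{equation}
Let $\omega_e$ and $\omega_o$ be the same integral for the even and odd components. Minkowski's inequality gives $\omega_e^2+\omega_o^2\le\omega^2$.

\subsection{\it Photon conversion}

Let $\cJ$ have no $Z$ pole and have photon residue $r$. We show that for every spin and all $0<t\le t_-$
\begin{equation}
|\cJ(t)|\le h(t)\,\|r\|+C\,\omega[\cJ], \label{main}
\end{equation}
where
\[
h^2=\frac{(t+d)^2+2M^2t}{d^2\,t},\qquad C=2\sqrt3\,\xi M\mu_-,\qquad \xi^2=1+\frac{t_+}{2\Lambda^2}.
\]

For the even components, subtract the dispersion relations at $t_-$:
\[
T_e(t)=T_e(t_-)+r_e\Big(\frac1t-\frac1{t_-}\Big)+\tau(t),\qquad L_e(t)=L_e(t_-)+\ell(t),
\]
\[
(\tau,\ell)=\frac{t-t_-}{\pi}\int_{\Lambda^2}^\infty\frac{\im(T_e,L_e)\,dt'}{(t'-t_-)(t'-t)} .
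\]
For $t\le t_+$ the denominator is at least $\lambda(t')$. Hence
\[
\|\tau\|\le|t-t_-|\,\omega_T/\Lambda,\qquad \|\ell\|\le|t-t_-|\,\omega_L .
\]
Here $\omega_T$ and $\omega_L$ are the integrals (\ref{om}) for $T_e$ alone and $L_e$ alone, and $\omega_T^2+\omega_L^2\le\omega_e^2$.

Put $U=\|T_e(t_-)\|$. We apply (\ref{thr}) at both thresholds and use $t_+-t_-=4Mm$:
\[
\mu_+\Big[U-4Mm\Big(\frac{\|r_e\|}{d^2}+\frac{\omega_T}\Lambda\Big)\Big]
\le\mu_+\|T_e(t_+)\|\le\mu_-U+4\sqrt2Mm\,\omega_L .
\]
Since $\mu_+-\mu_-=2m$, this bounds the subtraction constant:
\[
U\le\frac{2M\|r_e\|}{\mu_+t_-}+2M\Omega,\qquad
\Omega=\sqrt2\,\omega_L+\frac{\mu_+}{\Lambda}\omega_T\le\sqrt2\,\xi\omega_e .
\]
For $t\le t_-$ the dispersion relations now give
\begin{align*}
\|T_e\|&\le(1/t+1/d)\|r_e\|+2M\Omega+(t_--t)\,\omega_T/\Lambda,\\
\|L_e\|&\le\sqrt2M\|r_e\|/d+\sqrt2M\mu_-\Omega+(t_--t)\,\omega_L .
\end{align*}
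By the triangle inequality,
\[
|\cJ_e|\le h\|r_e\|+\big[2M\xi\sqrt{2t+t_-}+t_--t\big]\omega_e .
\]
The bracket increases with $t$ and equals $C$ at $t_-$.

The odd components divided by $\sqrt\lambda$ vanish at infinity and need no subtraction. For $t\le t_-$ we have $t'-t\ge\sqrt{\lambda(t')}$, so
\begin{equation}
|\cJ_o|\le\frac{\sqrt\lambda}{d\sqrt t}\|r_o\|+\sqrt\lambda\,\omega_o . \label{odd}
\end{equation}
Because $\sqrt\lambda\le d<C$, this is at most $h\|r_o\|+C\omega_o$. Adding the even and odd parts in quadrature proves (\ref{main}).

The function $h$ is optimal: the point-like scalar current $[(pq)\epsilon^\mu-(q\epsilon)p^\mu]/t$ has $\omega=0$ and gives equality at every $t$. The constant $C$ is optimal as $\Lambda\to\infty$. Indeed, heavy vector exchange, $\epsilon^\mu/(\Lambda^2-t)$, has $\omega\simeq1/(2M\Lambda^2)$ and $|\cJ(t_-)|\simeq\sqrt3\mu_-/\Lambda^2$.

\subsection{\it $Z$--boson exchange}

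For a current $\cZ$ with no photon pole, the functions
\[
E=(t-M^2)\cZ_e,\qquad F=(t-M^2)\cZ_o/\sqrt\lambda
\]
are regular below the cut. Define $\zeta(s)=\max\{1,(\Lambda^2-M^2)/(\Lambda^2-s)\}$. One subtraction gives
\[
F(t)-F(s)=\frac{t-s}\pi\int_{\Lambda^2}^\infty\frac{(t'-M^2)\im\cZ_o\,dt'}{\sqrt{\lambda(t')}\,(t'-t)(t'-s)} .
\]
Therefore, for $t\le t_-$ and $s<\Lambda^2$,
\begin{equation}
|F(t)-F(s)|_{\Lambda^2}\le|s-t|\,\zeta(s)\,\omega_o . \label{F}
\end{equation}

A pseudoscalar has only the covariant $\varepsilon^{\mu\nu\rho\sigma}\epsilon_\nu p_\rho k_\sigma$, for which $T$ is odd and $L=0$. Inequality (\ref{F}) then ties its whole $Z$--exchange amplitude to production at one energy $\sqrt s$. Since $L=0$, the last term of (\ref{odd}) also gains a factor $\sqrt t/\Lambda$.

From now on $\Lambda\ge1$ TeV, and $t\ge t_0=(18\ {\rm GeV})^2$ as in \cite{LS}. For higher spins the threshold constraints bound the residue of the $Z$ pole itself. We prove in the Appendix that, for $t_0\le t\le t_-$,
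\begin{equation}
|\cZ(t)|\le2.03\cdot10^4\ {\rm GeV}^2\;\omega[\cZ]\qquad\mbox{for every }J\ge2 . \label{high}
\end{equation}

\section{Comparison with the experimental data}

Put $x=1\ {\rm TeV}/\Lambda$. Let $B_\mu$ and $B_h$ be the branching ratios of $Z\to R\mu^+\mu^-$ and $Z\to Rq\bar q$ for $t>t_0$, and $B_\gamma$ that of $Z\to R\gamma$, each multiplied by $b$. By (\ref{rates}), $B_\mu$ and $B_h$ are sums of $\nr{\cJ_f}^2$, where
\[
\nr{\cJ}^2=\frac b{\Gamma_Z}\int_{t_0}^{t_-}\frac{\sqrt\lambda\,|\cJ|^2\,dt}{1152\pi^3M^3}
\]
defines a Hilbert norm. With $b\le1$, $\Gamma_Z=2.495$ GeV and $\int\sqrt\lambda\,dt=1.644\cdot10^6$ GeV$^4$,
\begin{equation}
\nr\cJ\le4.94\cdot10^{-3}\sqrt b\,\sup|\cJ|\le4.94\cdot10^{-3}\sup|\cJ| . \label{sup}
\end{equation}
For universal couplings
\begin{equation}
B_\mu\le0.1257\nr\cZ^2+0.076\nr\cZ\nr\cG+2\nr\cG^2 . \label{mu}
\end{equation}

A luminosity of 27 pb$^{-1}$ at the Born peak cross section of 59 nb gives $N=1.6\cdot10^6B_\mu$ events. As a check, the scalar vertices of \cite{LS} then yield $72.5\,bg_{\gamma z}^2$ and $0.76\,bg_{zz}^2$, against the coefficients 72.8 and 0.76 found there.\footnote{For the pseudoscalar photon term our formulas agree with \cite{KW} and give 19.5, where \cite{LS} has 49.0.}

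All input limits are at 95\% CL and are used with the published efficiencies.

\subsection{\it Fermion pair production at LEP2}

Universal new physics adds $-\varepsilon_{\gamma\gamma}/M_W^2$ and $-\varepsilon_{ZZ}/M_W^2$ to the photon and $Z$ propagators, where \cite{BPRS}
\[
\varepsilon_{\gamma\gamma}=s_W^2W+2s_Wc_WX+c_W^2Y,\qquad
\varepsilon_{ZZ}=c_W^2W-2s_Wc_WX+s_W^2Y .
\]
The LEP2 fit of \cite{BPRS} is $10^3(X,Y,W)=(-2.3\pm3.5,\ 4.2\pm4.9,\ -2.7\pm2.0)$, with correlations $\rho_{XY}=-0.96$, $\rho_{XW}=0.84$ and $\rho_{YW}=-0.92$. It gives $10^3\varepsilon_{\gamma\gamma}=0.7\pm1.0$ and $10^3\varepsilon_{ZZ}=0.8\pm2.8$. We take the upper limits 2.7 and 6.4.

We assume the usual unsubtracted K\"all\'en--Lehmann representation of these parameters \cite{EGGM}. In it each new channel adds a non-negative amount $\int\sigma\,dt/(2\pi t)$ to the contact interaction. Keeping only $ZR$ above $\Lambda$, we obtain from (\ref{rates})
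\[
\frac1{48\pi^2}\int_{\Lambda^2}^\infty\frac{\sqrt\lambda}{t^3}|\cG|^2dt\le\chi_\cG=\frac{e^2\varepsilon_{\gamma\gamma}}{M_W^2}.
\]
The same holds for $\cZ$, with $\chi_\cZ=e^2\varepsilon_{ZZ}/(s_Wc_WM_W)^2$.

On the cut $\lambda/t^2\ge0.976$. The Cauchy--Schwarz inequality applied to (\ref{om}) gives
\[
\omega^2\le48\chi\int_{\Lambda^2}^\infty t^3\lambda^{-5/2}dt\le51\chi/\Lambda^2 .
\]
Hence
\begin{equation}
\omega[\cG]\le1.45\cdot10^{-6}x\ {\rm GeV}^{-2},\qquad
\omega[\cZ]\le5.3\cdot10^{-6}x\ {\rm GeV}^{-2}. \label{omnum}
\end{equation}
With (\ref{high}) and (\ref{sup}) this yields
\begin{equation}
\nr\cZ\le5.4\cdot10^{-4}x\qquad(J\ge2). \label{Z2}
\end{equation}
No search for $R$ enters this limit.

\subsection{\it $Z$ decay into three photons}

ATLAS \cite{ATLAS} finds $Br(Z\to3\gamma)<2.2\cdot10^{-6}$. Following \cite{LS}, we use the three-photon limit as a limit on $B_\gamma$. By (\ref{res}), the first term of (\ref{main}) has squared norm $\alpha I_+B_\gamma/6\pi$. For the first term of (\ref{odd}), $I_+$ is replaced by $I_-$. Here
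\[
I_+=\int_{t_0}^{t_-}\frac{\sqrt\lambda}{d}h^2dt=1.070,\qquad
I_-=\int_{t_0}^{t_-}\frac{\lambda^{3/2}}{d^3t}dt=0.288 .
\]
Since $C\le9910$ GeV$^2$, we find for every spin
\begin{equation}
\nr\cG\le(3.2+7.1x)\cdot10^{-5}. \label{G}
\end{equation}
For a pseudoscalar the remainder is $\sqrt{t\lambda}\,\omega/\Lambda$, with $\sqrt{t\lambda}\le7.31\cdot10^4$ GeV$^3$. This gives
\begin{equation}
\nr\cG\le1.7\cdot10^{-5}\qquad(0^-). \label{Gm}
\end{equation}

\subsection{\it $Z\to q\bar q\gamma\gamma$ decay}

OPAL \cite{OPAL96} finds $Br(Z\to Rq\bar q)\,b<2\cdot10^{-6}$ at this mass, which also bounds $B_h$. We use five massless flavours. QCD and mass corrections for $t>t_0$ are a few per cent and have opposite signs. Summing over flavour, colour and chirality,
\[
G\equiv\sum g_q^2=2.524,\qquad\sum g_qQ_q=1.806,\qquad\sum Q_q^2=22/3 .
\]
Define $\hat\cZ=\sum g_q\cJ_q/G$. For universal couplings $\hat\cZ=\cZ+0.7154\,\cG$, and
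\begin{align*}
B_h&=2.524\nr{\hat\cZ}^2+6.04\nr\cG^2,\\
B_\mu&\le0.1257\nr{\hat\cZ}^2+0.1039\nr{\hat\cZ}\nr\cG+2.010\nr\cG^2 .
\end{align*}
Eliminating $\nr{\hat\cZ}$ gives
\begin{equation}
B_\mu\le0.0498B_h+0.0654\sqrt{B_h}\,\nr\cG+1.71\nr\cG^2 . \label{had}
\end{equation}
Equality holds for $\cG=0$. The bound (\ref{G}) is needed here, because a purely photon-like current has $B_\mu/B_h=3/11$.

\subsection{\it $e^+e^-\to ZR$ reaction}

At $\sqrt s=206$ GeV, OPAL \cite{OPAL02} limits $\sigma(e^+e^-\to ZR)\,b\,Br(Z\to q\bar q)$ to at most 60 fb for a spin-zero $R$. Thus $\sigma b<86$ fb.

The two electron currents differ by $\cZ/2$, so the sum of their squares is at least $|\cZ|^2/8$. Averaging (\ref{rates}) over the beam polarizations gives
\[
b\,|\cZ(s)|^2\le768\pi s^2\sigma b/\sqrt{\lambda(s)}\le0.0337 .
\]
For a pseudoscalar this means $\sqrt b\,\|F(s)\|\le1.07\cdot10^{-3}$ GeV$^{-1}$. By (\ref{F}) and (\ref{omnum}), continuing $F$ to the decay region adds at most $2.4\cdot10^{-4}x^2$ GeV$^{-1}$. In that region $|\cZ|=\sqrt{t\lambda}\,\|F\|/(M^2-t)\le(10\ {\rm GeV})\|F\|$, so
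\begin{equation}
\nr\cZ\le6.5\cdot10^{-5}\qquad(0^-). \label{Zm}
\end{equation}

\subsection{\it Flavour-dependent currents}

Now drop (\ref{univ}), so that $R$ may have its own contact interaction with muons. The limits (\ref{omnum}) no longer apply. For each muon chirality $f$ form
\[
{\cal D}_f=\cJ_f-g_f\hat\cZ .
\]
By (b) this current has no $Z$ pole. Its photon pole carries the charge $Q_f-0.7154g_f$, and the two squared charges sum to 2.010.

The current ${\cal D}_f$ is the amplitude for producing $ZR$ from a superposition of muon and quark pairs with angular momentum one. The squared norm of this state is $1+g_f^2/G\le1.029$. For a normalized state, unitarity limits the inelastic cross section to $12\pi/t$. On the cut, (\ref{rates}) therefore gives
\[
|{\cal D}_f|^2\le1.029\cdot288\pi^2\,t/\sqrt\lambda,\qquad\mbox{so}\qquad\omega[{\cal D}_f]\le17.8/\Lambda^2 .
\]
The Cauchy--Schwarz inequality gives $\nr{\hat\cZ}^2\le B_h/G$. Applying (\ref{main}) to ${\cal D}_f$, we obtain
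\[
\sqrt{B_\mu}\le\sqrt{0.0498B_h}+\sqrt{2.010\,\alpha I_+B_\gamma/6\pi}+1.24\cdot10^{-3}x^2 ,
\]
or
\begin{equation}
\sqrt N\le0.46+1.57x^2 . \label{nonu}
\end{equation}

\medskip
The table collects the upper limits on $N$. The first row follows from (\ref{mu}), (\ref{Gm}) and (\ref{Zm}), and the second from (\ref{mu}), (\ref{Z2}) and (\ref{G}). The third follows from (\ref{G}) and (\ref{had}), and the last is (\ref{nonu}).

\begin{center}
\begin{tabular}{llccc}
\hline
Couplings & Resonance & $\Lambda=1$ TeV & $\Lambda=3$ TeV & $\Lambda\to\infty$\\
\hline
universal & pseudoscalar & 0.002 & 0.002 & 0.002\\
universal & $J\ge2$, any $CP$ & 0.10 & 0.018 & 0.004\\
universal & any $J$ and $CP$ & 0.21 & 0.18 & 0.17\\
flavour-dependent & any $J$ and $CP$ & 4.2 & 0.41 & 0.22\\
\hline
\end{tabular}
\end{center}

The photon searches quote efficiencies for particular signal models, and we have not recomputed them. If every efficiency were lower by some factor, no entry would grow by more than that factor.

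\section{Conclusions}

We have examined the resonance interpretation of reaction (\ref{reac}) without fixing the spin of $R$ or the form of its vertices. For $m_{\mu\mu}>18$ GeV and $\Lambda\ge1$ TeV the results are as follows, the first three for universal couplings.
\begin{enumerate}
\item A pseudoscalar has $B_\mu\le1.2\cdot10^{-9}$ and $N\le0.002$, a hundred times below the limit of \cite{LS}.
\item A resonance of spin two or higher has $B_\mu\le6.3\cdot10^{-8}$. The limit falls to $2.1\cdot10^{-9}$ as $\Lambda$ grows.
\item Every resonance, including a scalar or a $CP$ mixture, has $B_\mu\le1.3\cdot10^{-7}$ and $N\le0.21$. This is more than twenty times below the direct limits \cite{OPAL93,DELPHI}.
\item With flavour-dependent currents, an expected yield of three events requires $\Lambda<1.2$ TeV.
\end{enumerate}

For the scalar the numerical gain over \cite{LS} is modest, about a factor of three at equal confidence level. The main gain there is generality. For the single constant vertex $RZ_\mu Z^\mu$ the LEP2 searches remain stronger than item 3: the limit used in Section 3.4 already gives $N<0.05$.

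The analysis does not cover additional light mediators or chirality-changing couplings. Nor does it cover emission of $R$ from a fermion line, as happens for a graviton.

\section*{Appendix}

We prove (\ref{high}). All quantities are in GeV units, and $\zeta(t_+)\le1.015$.

Arrange the components of $\cZ$ in an array with rows $i=1,2$ for $T$, row $i=3$ for $L$, and columns $j$ for $\epsilon_j$. The array has four blocks, $(\perp\perp)$, $(\perp3)$, $(3\perp)$ and $(33)$.

At the thresholds $w=\pm1$; put $\mu=M-wm$. There $\epsilon_3$ and $n$ are $w$ and $w\mu$ times the unit vector $\hat z$ along axis 3. Hence $E$ and $F$ are obtained from a rotation-covariant tensor $K_{ij}$ by multiplying column 3 by $w$ and row 3 by $w\mu$.

For $E$, the tensor $K$ is linear in the polarization tensor $R_{k\ldots}$ and contains no vector. For $F$, which is the coefficient of the first power of $\sinh\eta$, it is also linear in $\hat z$. The time components of $\epsilon_3$ and $n$ give terms of this same form. Addition of angular momenta shows that $E(t_\pm)=0$ for $J\ge3$ and $F(t_\pm)=0$ for $J\ge4$. Below, subscripts $\pm$ refer to $t_\pm$.

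\medskip\noindent{\it Odd components.} By (\ref{F}),
\[
\delta\equiv|F(t_+)-F(t_-)|_{\Lambda^2}\le2.23\cdot10^4\,\omega_o .
\]

For $J=3$ we have $K_{ij}=cR_{ij3}$. The four blocks of $R_{ij3}$ have squared norms $13/15$, $8/15$, $8/15$ and $6/15$. The first two blocks give
\[
13|c_+-c_-|^2+8|c_++c_-|^2\le15\,\delta^2/\Lambda^2 .
\]
So $|c_-|\le\delta/\Lambda$, and $|F(t_-)|\le\sqrt{7t_-/3}\,\delta/\Lambda<0.05\,\delta$.

For $J=2$ we have $K_{ij}=c\,\varepsilon_{jk3}R_{ki}+c'\varepsilon_{ik3}R_{kj}$. The squared norms of the blocks are
\[
2|c+c'|^2+\tfrac13|c-c'|^2,\qquad|c'|^2,\qquad|c|^2,\qquad0 .
\]
The first is at least $\max(|c|^2,|c'|^2)$. Let $\delta_1,\delta_2,\delta_3$ be the norms of the first three blocks of $F(t_+)-F(t_-)$, so that $\Lambda^2(\delta_1^2+\delta_2^2)+\delta_3^2=\delta^2$. Then
\[
|c_+-c_-|,\ |c'_+-c'_-|\le\delta_1,\qquad|c'_++c'_-|=\delta_2,\qquad|\mu_+c_++\mu_-c_-|=\delta_3 .
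\]
It follows that $2M|c_-|\le\delta_3+\mu_+\delta_1\le1.02\,\delta$ and $2|c'_-|\le\sqrt2\,\delta/\Lambda$. Therefore
\[
|F(t_-)|\le\sqrt{10t_-/3}\,(|c_-|+|c'_-|)\le0.36\,\delta .
\]

For every $J\ge2$, inequality (\ref{F}) with $s=t_-$ now gives $|F(t)|\le8.7\cdot10^3\omega_o$ in the decay region. There $\sqrt\lambda\le3824$ and $M^2-t\ge7342$, so $|\cZ_o|\le4.6\cdot10^3\omega_o$.

\medskip\noindent{\it Even components.} The dispersion relation for $E/\lambda$ reads
\begin{equation}
E(t)=\frac{1+w}2E(t_-)+\frac{1-w}2E(t_+)+\lambda\,\rho(t), \label{E}
\end{equation}
where
\[
\rho(t)=\frac1\pi\int_{\Lambda^2}^\infty\frac{(t'-M^2)\im\cZ_e\,dt'}{\lambda(t')(t'-t)},\qquad|\rho(t)|_{\Lambda^2}\le\zeta(t)\,\omega_e .
\]
For $J\ge3$ only the last term of (\ref{E}) is present, and $|\cZ_e|\le2.0\cdot10^3\omega_e$.

For $J=2$ a nonzero Cartesian component has an even number of indices 3. It is therefore even in $\eta$ exactly when it has an even number of indices 2, and it then comes from the covariants without the $\varepsilon$ tensor. For a vector $v$ with $vq=0$, the most general such contraction is
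\begin{align*}
&f_1R(v,\epsilon)+f_2R(\epsilon,p)(vk)+f_3R(v,p)(\epsilon k)\\
&\qquad+R(p,p)\,[f_4(v\epsilon)+f_5(vk)(\epsilon k)] .
\end{align*}
We include the factor $t-M^2$ in the $f_i$, which makes them regular. The four blocks of $E$ are
\[
E_1\hat R_{ij}+E_4R_{33}\delta_{ij},\qquad E_3R_{i3},\qquad E_2R_{3j},\qquad E_5R_{33},
\]
where $\hat R$ is the traceless transverse part. Their norm is
\[
|E|_s^2=s\big(2|E_1|^2+|E_3|^2+\tfrac43|E_4|^2\big)+|E_2|^2+\tfrac23|E_5|^2 .
\]
With $\nu=Mw-m$ and $u=w^2-1$, substitution gives
\[
E_1=f_1,\quad E_2=\nu f_1+M^2muf_2,\quad E_3=wf_1+Mmuf_3,\quad E_4=-\tfrac12f_1-M^2uf_4,
\]
and
\begin{equation}
E_5-wE_2-\nu E_3+w\nu E_1-(M-mw)(E_4+\tfrac12E_1)=M^3m^2u^2f_5 . \label{dz}
\end{equation}

Let $\Pi_i$ be the part of $E_i$ given by the first two terms of (\ref{E}), and write $\Pi_1=a_0+a_1w$. The values at $u=0$ fix the others:
\[
\Pi_3=a_0w+a_1,\quad\Pi_4=-\tfrac12\Pi_1,\quad\Pi_2=\nu\Pi_1-Ma_1u,\quad\Pi_5=\nu\Pi_3-Ma_0u .
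\]
They contribute $Mu(a_1w-a_0)$ to the left side of (\ref{dz}). The right side has a double zero at $w=\pm1$. At those points, therefore,
\[
a_0-a_1w=4Mm^2\big[\rho_5-w\rho_2+\mu(\tfrac12\rho_1-w\rho_3-\rho_4)\big].
\]
The left side is the value of $E_1$ at the opposite threshold. The Cauchy--Schwarz inequality gives
\[
|E_1(t_\pm)|\le4Mm^2\Big(\frac52+\frac{15t_+}{8\Lambda^2}\Big)^{1/2}\zeta(t_+)\,\omega_e\le2.13\cdot10^6\omega_e .
\]
Inserting this in (\ref{E}), we obtain
\[
\frac{|E(t)|}{\omega_e}\le2.13\cdot10^6\left[\frac{w+1}2\sqrt{\frac{10t+5t_-}3}+\frac{w-1}2\sqrt{\frac{10t+5t_+}3}\,\right]+\lambda .
\]
On $t_0\le t\le t_-$ the derivative of the bracket exceeds 0.0114, while $|\lambda'|<2.32\cdot10^4$. The right side is thus largest at $t_-$, and
\[
|\cZ_e|\le\frac{2.13\cdot10^6\sqrt{5t_-}}{M^2-t_-}\,\omega_e\le2.03\cdot10^4\omega_e .
\]
Adding the even and odd parts in quadrature proves (\ref{high}).

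\end{document}
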